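# Deleting and contracting an edge of an intrinsically knotted graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *intrinsically knotted* if each of its embeddings in 3-space contains a knotted circuit. Naimi asked whether deleting or contracting an edge of such a graph must leave an intrinsically linked graph. Each operation on its own is known to fail. We prove that the two never fail for the same edge. The proof rests on two further results:

(i) If deleting and contracting an edge $xy$ both give linkless graphs, then under a mild connectivity hypothesis either the graph is linkless, or removing $x$ and $y$ makes it planar.

(ii) Any number of linkless graphs glued along one copy of $K_4$ form a knotless graph.

## 1. Introduction

We work in the piecewise-linear category. Graphs are finite, and parallel edges created by a contraction are kept. For an edge $e$ of $G$, we write $G\backslash e$ and $G/e$ for the results of deleting and contracting $e$. An embedding of a graph in $S^3$ is *linkless* if any two disjoint circuits have even linking number, and *knotless* if every circuit is unknotted. It is *flat* if every circuit bounds a disk whose interior misses the graph. A graph is called linkless or knotless if it has an embedding of that kind. Otherwise it is *intrinsically linked* or *intrinsically knotted*, respectively.

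A *$Y\Delta$-exchange* replaces a vertex of valency three by a triangle on its neighbors. This operation preserves linklessness, as does taking minors. The *Petersen family* consists of the seven graphs related to $K_6$ by such exchanges and their inverses. One of them is $K_{4,4}^-$, that is, $K_{4,4}$ with an edge deleted. Conway and Gordon [3] and Sachs [17] found the first intrinsically linked graphs, and Robertson, Seymour and Thomas [14, 16] characterized them.

**(1.1)** *A graph is linkless if and only if it has a flat embedding, and if and only if it has no minor in the Petersen family.*

Hence every intrinsically knotted graph is intrinsically linked, and one may ask how robustly this holds. Adams asked whether it stays true after a vertex is deleted, and Foisy [4] found a counterexample. Naimi, Pavelescu and Schwartz [11] proved that if $G$ is intrinsically knotted and $e$ lies in a triangle, then $G\backslash e$ is intrinsically linked. Naimi [10, Question 2(a)] asked whether $G\backslash e$, or $G/e$, is intrinsically linked for every edge $e$. Mattman, Naimi, Pavelescu and Pavelescu [8] refuted each alternative separately, with intrinsically knotted graphs having a linkless deletion or a linkless contraction. As far as we know, it has remained open whether one of the two alternatives must hold. Our main result is that it must.

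**(1.2)** *Let $e$ be an edge of a graph $G$. If $G\backslash e$ and $G/e$ are both linkless, then $G$ is knotless.*

By [8] neither hypothesis can be dropped, and $K_6$ shows that $G$ need not be linkless.

Call $(G,e)$ a *good pair* if $G\backslash e$ and $G/e$ are linkless. The ends of $e$ will always be $x$ and $y$. A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A-B$ and $B-A$. Its *order* is $|A\cap B|$. We call $G$ *Kuratowski connected* if, for every separation $(A,B)$ of order at most three, one of $G[A]$, $G[B]$ can be drawn in a disk with $A\cap B$ on the boundary. We derive (1.2) from the next two statements.

**(1.3)** *Let $(G,e)$ be a good pair. If $G-x$ and $G-y$ are Kuratowski connected and $G-x-y$ is nonplanar, then $G$ is linkless.*

Suppose that a set $S$ of four vertices is given, and that $P$ is the vertex set of a union of components of $G-S$. We write $G\langle P\rangle$ for the graph obtained from $G[P\cup S]$ by making $S$ a clique. A component of $G-S$ is *full* if every vertex of $S$ has a neighbor in it. We use the same word when $|S|=3$.

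**(1.4)** *Let $S$ be a set of four vertices of $G$. If $G\langle C\rangle$ is linkless for every component $C$ of $G-S$, then $G$ is knotless.*

## 2. Flat embeddings

We use three known results. The first is due to Böhme [2]; see also [14, (2.1)].

**(2.1)** *In a flat embedding, let $C_1,\dots,C_n$ be circuits whose pairwise intersections are connected or empty. Then they bound disks whose interiors miss the graph and one another.*

The second is the uniqueness theorem of Robertson, Seymour and Thomas. It combines [14, (3.1)–(3.3)] with the main theorem of [15]; see [16].

**(2.2)** *Two flat embeddings of a Kuratowski connected graph are ambient isotopic, possibly after one is replaced by its mirror image. A subdivision of $K_5$ or $K_{3,3}$ has exactly two flat embeddings up to ambient isotopy, and reflection interchanges them.*

The third is the parity theorem of [3, 17].

**(2.3)** *In every embedding of a member of the Petersen family, the linking numbers of the unordered pairs of disjoint circuits have odd sum.*

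Chains and homology in this section are taken mod 2. For a graph $J$, let $U(J)$ be the space of unordered pairs of distinct points of $J$. Disjoint circuits $A,B$ determine a torus $A\times B$ in $U(J)$.

**(2.4)** *Let $e=xy$ be an edge of a graph $\Pi$ in the Petersen family. Let $(A_i,B_i)$, $1\le i\le m$, be all the pairs of disjoint circuits with $e\in A_i$. Then $\sum_i A_i\times B_i$ is the sum of a 2-cycle of $U(\Pi-x)$ and a 2-cycle of $U(\Pi-y)$.*

*Proof.* Put $H=\Pi-x-y$. By inspection, $H$ is a subdivision of the graph shown in the table. Edges are listed by the valencies of their ends, $W_4$ is the wheel with four spokes, and $K_5^-$ is $K_5$ minus an edge.

| $\Pi$ | $H$ |
|---|---|
| $K_6$ | $K_4$ |
| $K_{3,3,1}$ | (6,4): $K_{2,3}$; (4,4): $W_4$ |
| the other member with 7 vertices | (5,5): $K_{2,3}$; (5,4): $K_4$; (4,3): $K_5^-$ |
| $K_{4,4}^-$ | (4,4): $K_4$; (4,3): $K_{3,3}$ |
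| the other member with 8 vertices | (5,4): $K_{2,3}$; (5,3), (4,4): $K_4$; (4,3): $W_4$; (3,3): $K_5^-$ |
| the member with 9 vertices | (4,4): $K_{2,3}$; (4,3): $K_4$; (3,3): $W_4$ |
| the Petersen graph | $K_4$ |

Ko and Park [6] computed the first homology of $U(H)$. When $H$ is a subdivision of $K_{2,3}$ or of a simple 3-connected graph, the integral group is the direct sum of $H_1(H;\mathbb Z)$ and either $\mathbb Z$ or $\mathbb Z_2$. So $\dim H_1(U(H))=\dim H_1(H)+1$. Consider the map
$$H_1(U(H))\to H_1(H)\oplus\mathbb Z_2$$
that records the cycle traced by the two points and whether they are exchanged. It is onto, because the points can travel around any circuit and can be exchanged near a vertex of valency at least three. Therefore it is an isomorphism.

By (2.3), a crossing change between $e$ and an edge $f$ of $H$ alters an even number of linking numbers. Thus $f$ lies in $B_i$ for an even number of indices $i$, and so $\sum_i B_i=0$.

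Let $xp_i$ be the edge of $A_i$ at $x$ other than $e$. The 1-cycle $\sum_i p_i\times B_i$ of $U(H)$ is sent to zero by the isomorphism above. Hence it bounds a 2-chain $\eta$ of $U(H)$. Since $\sum_iB_i=0$, the chain $\eta+\sum_i xp_i\times B_i$ is a 2-cycle of $U(\Pi-y)$. Subtract it from $\sum_i A_i\times B_i$. The terms $e\times B_i$ cancel, and what remains is a 2-cycle of $U(\Pi-x)$. ∎

We now compare flat embeddings of $G\backslash e$ and $G/e$ on common subgraphs. Comparisons of this kind, with two edges in place of one, are used in [14, §4] and [16].

*Proof of (1.3).* Let $\phi_1,\phi_2$ be flat embeddings of $G\backslash e$ and $G/e$. Both graphs contain $G-x$ and $G-y$ as subgraphs. Choose a subdivision $K$ of $K_5$ or $K_{3,3}$ in $G-x-y$. After reflecting $\phi_2$ if necessary, the two embeddings are ambient isotopic on $K$. By (2.2) they are then ambient isotopic on $G-x$, and also on $G-y$.

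Suppose that $G$ has a minor $\Pi$ in the Petersen family. As the pair is good, $e$ is an edge of $\Pi$, and we keep the names $x,y$ for its ends. The embeddings $\phi_1,\phi_2$ induce linkless embeddings of $\Pi\backslash e$ and $\Pi/e$. Add $e$ to the first and uncontract $e$ in the second, in any manner. This gives embeddings $\psi_1,\psi_2$ of $\Pi$ in $\mathbb R^3$ that are isotopic on $\Pi-x$ and isotopic on $\Pi-y$.

Use the notation of (2.4). Under $\psi_2$ every pair $(A_i,B_i)$ has even linking number. Under $\psi_1$ every other pair has even linking number, so by (2.3) the linking numbers of the pairs $(A_i,B_i)$ have odd sum.

Let $\xi$ be the vector bundle over $U(\Pi)$ formed from the triples $(p,q,v)$, with $p\neq q$ and $v\in\mathbb R^3$, by identifying $(p,q,v)$ with $(q,p,-v)$. Each $\psi_j$ gives a nowhere-zero section $\psi_j(p)-\psi_j(q)$ of $\xi$. Let $d\in H^2(U(\Pi))$ be the primary obstruction to a nowhere-zero homotopy between these sections, reduced mod 2.

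On a torus $A\times B$ the value of $d$ is the difference between the degrees of the two Gauss maps, which is the difference between the two linking numbers. So $d$ takes the value 1 on $\sum_i A_i\times B_i$. But the isotopies show that $d$ restricts to zero on $U(\Pi-x)$ and on $U(\Pi-y)$. This contradicts (2.4), and $G$ is linkless by (1.1). ∎

## 3. Knotless embeddings

Regard $S^3$ as the suspension of a 2-sphere $\Sigma$, with poles $v,w$. Draw a graph in $\Sigma$, and join each of its vertices to both poles along suspension lines. Add any number of edges $vw$, each the suspension of a different point of $\Sigma$ off the drawing. We call the result a *suspended embedding*. Each of its circuits can be moved so that the height function has a single maximum on it. This gives the following fact from [1, 12].

**(3.1)** *Every suspended embedding is knotless.*

A *cell* of an embedded graph is a closed ball that meets the graph exactly in a $K_4$ subgraph lying in its boundary. The vertices of this $K_4$ are the *corners* of the cell, and the four regions it cuts out of the boundary are the *faces*.

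**(3.2)** *Let $\Delta$ be a cell, with corner set $S$, of a knotless embedding of a graph $J$. Let $F$ be a linkless graph that meets $J$ exactly in the $K_4$ of $\Delta$, with $F-S$ connected. Then the embedding extends inside $\Delta$ to a knotless embedding of $J\cup F$. It remains knotless if, in each of some of the faces of $\Delta$, we also draw one new vertex joined to the three corners of that face.*

*Proof.* Take a flat embedding of $F$. By (2.1) the four triangles of the $K_4$ bound disks that form a sphere. As $F-S$ is connected, $F$ lies in one of the two balls bounded by this sphere. Identify that ball with $\Delta$, matching the two copies of $K_4$. The identification extends to a homeomorphism of $S^3$, so $F$ is still embedded flatly.

Let $Q$ be a path with distinct ends $a,b\in S$ whose interior is nonempty and consists of new vertices. We claim that $Q\cup ab$ bounds a disk whose interior misses the entire graph. If $Q$ passes through a vertex drawn in a face, then part of that face is such a disk.

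Otherwise $Q\subseteq F$, and $Q\cup ab$ bounds a disk $D$ with interior disjoint from $F$. We move $D$ into $\Delta$ by the usual argument for (2.1). Arrange that $D$ leaves the interior of the edge $ab$ without meeting the faces, and is otherwise in general position. Each component of the intersection of the interior of $D$ with $\partial\Delta$ lies in a face. Its closure is either a closed curve, possibly through $a$ or $b$, or an arc from $a$ to $b$. It cuts off a disk from the face, together with $ab$ in the second case. Choose an innermost such disk, substitute it for the corresponding subdisk of $D$, and push it off the face. This reduces the number of components. In the end the interior of $D$ misses $\partial\Delta$. It then lies inside $\Delta$, because the interior of $Q$ does. The claim follows.

Now let $Z$ be a circuit through a new vertex. If $Z$ meets $S$ at most once, then $Z\subseteq F$ and $Z$ is unknotted. Otherwise $Z$ contains a path $Q$ as above. Either $Z=Q\cup ab$, and $Z$ bounds a disk, or we can slide $Q$ across the disk onto $ab$. This gives a circuit of the same knot type with fewer new vertices. By induction $Z$ is unknotted. ∎

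*Proof of (1.4).* We may assume that $G$ is simple. Let $S=\{v,w,a,b\}$, and let $C_1,\dots,C_k$ be the components of $G-S$, where we may assume $k\ge1$. Choose disks $d_1,\dots,d_k$ in $\Sigma$ that meet pairwise in just two boundary points $a,b$. For each $j$, draw an edge $ab$ along one of the two boundary arcs of $d_j$, and choose a point $o_j$ inside the other arc. Form the suspended embedding with an edge $vw$ through each $o_j$. The suspension of $d_j$ is a cell with corner set $S$, and different cells meet only in the graph. Now apply (3.1), and use (3.2) to insert $G\langle C_j\rangle$ into the $j$th cell, for each $j$ in turn. ∎

Let us call a graph *internally 4-connected* if it is simple and 3-connected, and has no separation $(A,B)$ of order three with $|A-B|,|B-A|\ge2$. The following is essentially in Mattman and Pavelescu [9, §4].

**(3.3)** *Every minor-minimal intrinsically knotted graph is internally 4-connected.*

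*Proof.* Such a graph $G$ is simple, and it is 3-connected by [9]. Suppose that $(A,B)$ is a separation of the excluded kind. Assign each edge within $A\cap B$ to one side, and add to each side a new vertex adjacent to $A\cap B$. This gives two proper minors of $G$, and we embed both knotlessly. In each, remove the interior of a thin ball around the three new edges, chosen to have $A\cap B$ on its boundary. Glue the two remaining balls together, matching $A\cap B$. In the resulting embedding of $G$, each circuit lies in one side or is a connected sum of two unknots. This is a contradiction. ∎

## 4. Tripods

Throughout this section $T=\{t_1,t_2,t_3\}$, the set $S=T\cup\{z\}$ consists of four vertices of $G$, and $P$ is the union of some but not all components of $G-S$. We call $P$ *thick* if $G[P\cup T]$ cannot be drawn in a disk with $T$ on the boundary. Edges within $T$ do not affect this.

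A *tripod* in $P$ consists of disjoint paths $L_1,L_2,L_3$ of $G[P\cup T]$ and disjoint connected sets $X,Y\subseteq P$ avoiding them, such that $L_i$ runs from $t_i$ to a vertex $u_i$ with neighbors in both $X$ and $Y$. We allow $u_i=t_i$. The tripod is *attached* if $z$ has a neighbor in $X$. In that case the component of $G-S$ containing $X$ is full.

**(4.1)** *If $G$ is internally 4-connected and $P$ is thick, then $P$ contains an attached tripod such that the only neighbors of $X\cup Y$ are $u_1,u_2,u_3,z$.*

*Proof.* The tripod theorem [13, §3] says that a graph with three specified vertices $T$ has one of the following:

(i) a drawing in a disk with $T$ on the boundary;

(ii) a separation $(A,B)$ of order at most two with $T\subseteq A$ and $|B-A|\ge2$;

(iii) a tripod on $T$.

Apply it to $G[P\cup T]$. Outcome (i) is excluded by thickness. In outcome (ii), the set $(A\cap B)\cup\{z\}$ would separate $B-A$ from a vertex of $T$ and from a vertex outside $P\cup S$, which is impossible. So there is a tripod. Choose one whose paths have least total length.

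Let $I$ be the union of the components of $G[P\cup T]-\{u_1,u_2,u_3\}$ that contain $X$ or $Y$. Suppose that $I$ meets some $L_i$. Then there is a path from $X\cup Y$, say from $X$, to a vertex $u\ne u_i$ of some $L_i$, with interior disjoint from the tripod. Add its interior to $X$. Add to $Y$ the part of $L_i$ from $u_i$ up to but excluding $u$. This produces a tripod with shorter paths, a contradiction.

Thus $I\subseteq P$, and the neighbors of $I$ lie in $\{u_1,u_2,u_3,z\}$. Since $|I|\ge 2$, internal 4-connectivity shows that $z$ is one of them. Enlarge $X$ and $Y$ to connected sets partitioning $I$, and exchange their names if necessary. ∎

Let $G_P$ be obtained from $G$ by deleting $P$ and making $S$ a clique.

**(4.2)** *Let $(G,e)$ be a good pair, let $z$ be an end of $e$, and suppose that $P$ contains an attached tripod. If both ends of $e$ lie in $P\cup S$, then $G_P$ is linkless. Otherwise $(G_P,e)$ is a good pair.*

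*Proof.* Contract each $L_i$ into $t_i$, contract $X$ into $z$, and contract $Y$ to one vertex. Delete the rest of $P$ and all surplus edges, and perform a $Y\Delta$-exchange at the vertex $Y$. The result is $G_P$. In the first case, $e$ is contracted if its other end is in $X$, and can be deleted at the outset otherwise. So $G_P$ is linkless. In the second case the same operations produce $G_P\backslash e$ from $G\backslash e$, and $G_P/e$ from $G/e$. ∎

**(4.3)** *Let $(G,e)$ be a good pair, where $G$ is internally 4-connected and intrinsically knotted. If $S$ is a set of four vertices containing an end of $e$, then $G-S$ has at most two full components.*

*Proof.* Let $S=T\cup\{x\}$, and suppose that there are three full components. Let $C$ be any component not containing $y$. Two full components other than $C$ form an attached tripod with trivial paths. Applying (4.2) to the union of all components other than $C$, we see that $G\langle C\rangle$ is linkless.

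By (1.4), then, $y$ lies in a component $C_1$ such that $G\langle C_1\rangle$ is not linkless. A graph that becomes planar on deleting one vertex is linkless [17], so $C_1$ is thick. Take a tripod in $C_1$ as in (4.1), with $z=x$, and put $I=X\cup Y$. Let $C_2,C_3$ be full components other than $C_1$.

Suppose that an edge other than $e$ joins $x$ to $I$. Then $L_1,L_2,L_3,\{x\}$ and $X,Y,C_2,C_3$ give a $K_{4,4}^-$ minor of $G\backslash e$, which is impossible. So $e$ is the only edge from $x$ to $I$, and $y\in I$.

Now work with the set $S'=\{u_1,u_2,u_3,x\}$ in place of $S$. The set $I$ is a union of components of $G-S'$, and $G_I$ is linkless by (4.2). In $G/e$, contract each $L_i$ into $u_i$, and contract each of $C_2,C_3$ to a vertex. Use $C_3$ for a $Y\Delta$-exchange on $u_1,u_2,u_3$. The vertex $C_2$ is adjacent to $u_1,u_2,u_3$ and to $y$, so it can take the place of $x$ in a copy of $G\langle I\rangle$. Thus $G\langle I\rangle$ is linkless too. But then (1.4), applied to $S'$, shows that $G$ is knotless. ∎

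## 5. Main theorem

We need one more known fact. It follows from the clique-sum theorem of van der Holst, Lovász and Schrijver [5] for Colin de Verdière's parameter $\mu$. Here one uses that planar graphs are those with $\mu\le3$, and linkless graphs are those with $\mu\le4$ [7].

**(5.1)** *Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is a complete graph with vertex set $S$.*

(i) *If $G_1,G_2$ are planar, $|S|=3$, and $G-S$ has at most two full components, then $G$ is planar.*

(ii) *Let $G_1,G_2$ be linkless. If $|S|\le3$, or if $|S|=4$ and $G-S$ has at most two full components, then $G$ is linkless.*

*Proof of (1.2).* Let $(G,e)$ be a counterexample with $|V(G)|+|E(G)|$ least. Every proper minor of $G$ is either linkless or forms a smaller good pair with $e$. So $G$ is minor-minimal intrinsically knotted, and it is internally 4-connected by (3.3).

A *lobe* is a set $P\subseteq V(G)-\{x,y\}$ with the following properties:

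(i) its set of neighbors is $N(P)=T_P\cup\{z_P\}$, where $z_P\in\{x,y\}$ and $T_P$ consists of three vertices other than $x,y$;

(ii) it is thick with respect to $T_P$;

(iii) $G\langle P\rangle$ is linkless.

By (4.1) each lobe $P$ contains an attached tripod, and hence a full component $C_P$ of $G-N(P)$.

Choose a family $\mathcal P$, possibly empty, of disjoint lobes with no edges between them and with union as large as possible. Let $G^+$ be obtained from $G$ by making $N(P)$ a clique for each $P\in\mathcal P$. Let $G'$ be obtained from $G^+$ by deleting these lobes. Repeated use of (4.2) shows that $(G',e)$ is a good pair.

**(1)** *$G'$ is intrinsically linked and internally 4-connected.*

Let $S\subseteq V(G')$. Both ends of each added edge have neighbors in the same set $C_P$. So $G^+-S$ and $G-S$ have the same components, as vertex sets, with the same neighbors. Deleting members of $\mathcal P$ from $G^+$ splits no component, because their neighborhoods are cliques.

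Now restore the lobes to $G'$ one at a time. Each step is a sum with a linkless graph $G\langle P\rangle$ along $N(P)$, and by (4.3) there are at most two full components. If $G'$ were linkless, then $G^+$ would be linkless by (5.1), and so $G$ would be knotless. Thus $G'$ is intrinsically linked.

Every separation of $G'$ extends to a separation of $G$ of the same order, since each clique $N(P)$ lies in one side. This proves (1).

**(2)** *$G'-x-y$ is planar.*

Suppose not. By (1) and (1.3), we may assume that $G'-x$ is not Kuratowski connected. A separation showing this has at least two vertices strictly on each side, so by (1) it has order three. Hence there is a set $S=T\cup\{x\}$ with $|T|=3$ such that the components of $G'-S$ can be divided into two thick sets $P_1,P_2$. We may assume that $y\notin P_2$.

Let $P$ be the union of $P_2$ and all members of $\mathcal P$ whose neighbors lie in $P_2\cup S$. Then $P$ is a union of components of $G-S$. It is thick in $G$. For apart from edges within $T$, the graph $G'[P_2\cup T]$ arises from $G[P\cup T]$ by the deletions, contractions and $Y\Delta$-exchanges of (4.2), and these preserve the existence of a drawing in a disk with $T$ on the boundary.

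Apply (4.2) to just those members of $\mathcal P$ not contained in $P$. This gives a good pair in which the components outside $S$ make up $P_1$ and $P$. The edges incident with $P_1$ are the same as in $G'$, and those incident with $P$ are the same as in $G$. By (4.1), applied in $G'$, the set $P_1$ contains an attached tripod. Since $x,y\in P_1\cup S$, it follows from (4.2) that $G\langle P\rangle$ is linkless.

If $y\in T$, then $G_P$ is also linkless, by (4.1) and (4.2). In that case $G$ is knotless by (1.4). So $y\notin T$, and $P$ is a lobe. Putting it in $\mathcal P$ in place of the members it contains enlarges the union by $P_2$, a contradiction. This proves (2).

Let $H$ be obtained from $G'-x-y$ by adding, for each $P\in\mathcal P$, a vertex $v_P$ adjacent to the three vertices of the triangle $T_P$.

**(3)** *$H$ is planar.*

We add the vertices $v_P$ one at a time. By (2) and (5.1), it is enough to show that $H-T_P$ has at most two full components for each $P\in\mathcal P$. Suppose that it has two full components $D_1,D_2$ besides $\{v_P\}$. In each of them, replace every vertex $v_Q$ by the set $C_Q$. We obtain disjoint connected sets $D_1',D_2'$ of $G-x-y$, avoiding $P\cup T_P$ and each adjacent to all of $T_P$.

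Suppose that some $D_i'$ has no neighbor in $\{x,y\}$. Then $D_i$ contains no vertex $v_Q$, and so $D_i'$ is a component of $G-T_P$ lying in no member of $\mathcal P$. By internal 4-connectivity it is a single vertex. By (5.1), $P\cup D_i'$ is a lobe, contrary to the choice of $\mathcal P$.

So both sets have neighbors in $\{x,y\}$. Take an attached tripod in $P$. Then $L_1,L_2,L_3,\{x,y\}$ and $X,Y,D_1',D_2'$ give a $K_{4,4}^-$ minor of $G/e$, which is impossible. This proves (3).

**(4)** *For $P\in\mathcal P$, the components of $G[P]$ other than $C_P$ are single vertices of valency three, and no two of them have the same neighbors.*

By internal 4-connectivity, each component of $G-N(P)$ that is not full is a vertex of valency three, and no two of these have the same neighbors. If all components outside $P$ were of this kind, then $G$ would be knotless by (1.4). So there is a full component outside $P$, and by (4.3) $C_P$ is the only full component inside $P$. This proves (4).

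Finally, draw $H$ in the sphere $\Sigma$. For each $P\in\mathcal P$, draw a new triangle on $T_P$ close to the three edges at $v_P$, and erase $v_P$. The new triangle bounds a disk $d_P$ whose interior misses the drawing, and these disks meet one another only in vertices. Form the suspended embedding with poles $x,y$, letting $e$ pass through a point outside the drawing and all the disks. It contains $G'$, and it is knotless by (3.1).

The cone from $z_P$ over $d_P$ is a cell with corner set $N(P)$, and different cells meet only in the graph. By (4), we can use (3.2) to insert each lobe into its cell, with $C_P$ in the interior and the remaining vertices in the faces. The result is a knotless embedding of a graph containing $G$, a contradiction. ∎

For highly connected graphs no lobes are needed, since 4-connected graphs are Kuratowski connected. Thus (1.3) alone shows that if $G$ is 5-connected and intrinsically linked, and $G\backslash xy$ and $G/xy$ are linkless, then $G-x-y$ is planar. Some connectivity is necessary for this conclusion. Deleting the ends of a suitable edge of $K_{4,4}^-$ leaves $K_{3,3}$.
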